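\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bbm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bt}{\mathbf{t}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}
\title[Jump processes on nilpotent groups]{Heat kernels of jump processes with singular jumping kernels on nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two-sided off-diagonal heat kernel bounds for symmetric processes on nilpotent Lie groups which jump along finitely many one-parameter subgroups with measurable stable-like intensities. As in the work of Kassmann and Mimica \cite{KM}, points are joined by chains of boundedly many admissible jumps. Such chains determine the heat kernel up to constants on groups of step two and on the unitriangular groups, and up to an arbitrarily small power of the distance on every group with suitable dilations. On the discrete Heisenberg group the comparison up to constants is false.
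\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected nilpotent Lie group with Haar measure $dx$ and Lie algebra $\fg$. Fix non-zero, pairwise non-proportional vectors $X_1,\dots,X_m\in\fg$ and indices $\alpha_1,\dots,\alpha_m\in(0,2)$. Put $e_i(\tau)=\exp(\tau X_i)$. We study the Dirichlet form
\begin{equation}\label{eq:form}
\cE(f,f)=\frac12\sum_{i=1}^m\int_G\int_\R\big(f(xe_i(\tau))-f(x)\big)^2\,\frac{a_i(x,\tau)}{|\tau|^{1+\alpha_i}}\,d\tau\,dx
\end{equation}
on $\cF=\{f\in L^2(G):\cE(f,f)<\infty\}$. The coefficients are measurable and satisfy, for some $\Lambda\geq1$,
\begin{equation}\label{eq:coeff}
\Lambda^{-1}\leq a_i(x,\tau)\leq\Lambda,\qquad a_i(x,\tau)=a_i(xe_i(\tau),-\tau).
\end{equation}
Let $P_t$ be the semigroup of $\cE$ and $p_t(x,y)$ its kernel. If all $a_i$ equal $1$, the generator is $-\sum_i c(\alpha_i)(-X_i^2)^{\alpha_i/2}$. In this case we write $H_t$ and $h_t(x^{-1}y)$.

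Kassmann and Mimica \cite{KM} prove a Harnack inequality for processes in $\R^d$ whose jumps are confined to cones. Their main device is a detour. A set which is invisible from the starting point is reached by two or three jumps through auxiliary balls, and each jump is estimated with the L\'evy system. We apply this device to another question, namely the size of $p_t(x,y)$ away from the diagonal.

For $G=\R^m$ with the coordinate directions the answer is known: $h_t$ is a product of one-dimensional stable densities, and $p_t$ is comparable to $h_t$, see \cite{Xu,KKK,KK}. On non-commutative groups, processes of this kind arise as scaling limits of random walks driven by powers of generators \cite{SZ,C2}. The theory developed in \cite{SZ,C1,C2} gives matching bounds on and near the diagonal. To our knowledge, global two-sided bounds have been missing even on the Heisenberg group with $a_i\equiv1$. We show that chains of boundedly many jumps provide them.

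Our assumptions are the following.
\begin{itemize}
\item[(G1)] The vectors $X_1,\dots,X_m$ generate $\fg$.
\item[(G2)] For every $t>0$ there is an automorphism $\delta_t$ of $G$ such that $\delta_te_i(\tau)=e_i(t^{1/\alpha_i}\tau)$ for all $i$ and $\tau$.
\end{itemize}
Bounds which match up to constants will require one more condition.
\begin{itemize}
\item[(G3)] Each $X_i$ belongs to an abelian ideal $\fa_i$ of $\fg$.
\end{itemize}

{\bf Example 1:} If $G$ has step at most two, then (G3) holds for every choice of the $X_i$, with $\fa_i=\R X_i+[\fg,\fg]$. This covers all Heisenberg groups.

{\bf Example 2:} Let $G$ be the group of upper unitriangular matrices of order $m+1$. It has step $m$. Let $X_i=E_{i,i+1}$ and let the $\alpha_i$ be arbitrary. Then (G1)--(G3) hold. Here $\delta_t$ is conjugation by a diagonal matrix, and $\fa_i$ is spanned by the $E_{kl}$ with $k\leq i<l$.

{\bf Example 3:} A free nilpotent group with its $m\geq2$ free generators satisfies (G1) and (G2) for all $\alpha_i$. It violates (G3) if the step is at least three.

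Assume (G1) and (G2). The map $\delta_t$ multiplies Haar measure by $t^\gamma$ for some $\gamma>0$. Set
\[
|g|=\inf\Big\{\sum_j|\tau_j|:\ g=e_{i_1}(\tau_1)\cdots e_{i_n}(\tau_n)\Big\},\qquad \langle g\rangle_t=1+|\delta_{1/t}g|,
\]
and let $B(r)=\{|g|<r\}$, $B=B(1)$ and $u_t=t^{-\gamma}\mathbbm{1}_{\delta_tB}$. We call $|\tau|^{\alpha_i}$ the \emph{size} of the jump $e_i(\tau)$. Let $\nu$ be the sum of the images of $|\tau|^{-1-\alpha_i}d\tau$ under the maps $e_i$, and let $\nu_\rho$ be its restriction to jumps of size greater than $\rho$. For $N\in\N$ we define
\begin{equation}\label{eq:Psi}
\Psi^N_t=\sum_{K=0}^N\int_{\Delta_K(t)}u_{s_0}*\nu_{s_0\vee s_1}*u_{s_1}*\cdots*\nu_{s_{K-1}\vee s_K}*u_{s_K}\,d\bt .
\end{equation}
Here $\Delta_K(t)=\{0<t_1<\dots<t_K<t\}$ and $s_j=t_{j+1}-t_j$, with $t_0=0$ and $t_{K+1}=t$. The term $K=0$ is $u_t$. Thus $\Psi^N_t$ is a finite-dimensional integral of powers. It counts chains of at most $N$ jumps, each larger than the two adjacent waiting times, with a uniform displacement in a ball during each waiting time.

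Our main result is the following.

\begin{Thm}\label{thm:sharp}
Assume (G1), (G2) and (G3). There are $N\in\N$, depending only on $G$, $(X_i)$ and $(\alpha_i)$, and $C\geq1$, depending also on $\Lambda$, such that for every $t>0$ and almost all $x,y\in G$
\[
C^{-1}\Psi^N_t(x^{-1}y)\leq p_t(x,y)\leq C\,\Psi^N_t(x^{-1}y).
\]
\end{Thm}

In particular the heat kernel is robust under bounded measurable changes of the intensities. This consequence does not need dilations.

\begin{Cor}\label{cor:robust}
Assume (G1) and (G3). There is $C\geq1$ such that for every $t>0$ and almost all $x,y\in G$
\[
C^{-1}h_t(x^{-1}y)\leq p_t(x,y)\leq C\,h_t(x^{-1}y).
\]
\end{Cor}

Without (G3) the same chains still give the exact polynomial rate of decay.

\begin{Thm}\label{thm:general}
Assume (G1) and (G2). For every $\varepsilon>0$ there are $N\in\N$ and $C\geq1$ such that for every $t>0$ and almost all $x,y\in G$
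\[
C^{-1}\Psi^N_t(x^{-1}y)\leq p_t(x,y)\leq C\,\langle x^{-1}y\rangle_t^{\varepsilon}\,\Psi^N_t(x^{-1}y).
\]
\end{Thm}

\begin{Rem}
We do not know whether $\varepsilon=0$ is admissible when (G3) fails.
\end{Rem}

One might expect Corollary \ref{cor:robust} to hold for the random walks of \cite{SZ} as well. It does not. Equip $\Z^3$ with the Heisenberg product
\begin{equation}\label{eq:heis}
(x,y,z)(x',y',z')=(x+x',y+y',z+z'+xy').
\end{equation}
Let $\alpha\in(0,2)$ and let $\xi$ be a random integer with $\P(\xi=k)=c_\alpha(1+|k|)^{-1-\alpha}$. Consider the walk which starts at the identity and makes steps at rate one, each step being distributed as $(\xi,0,0)$ or as $(0,\xi,0)$ with equal probability. Let $\pi_t$ be its law at time $t$. Doubling the intensities turns $\pi_t$ into $\pi_{2t}$.

\begin{Thm}\label{thm:lattice}
For every $t>0$ one has $\sup_{g\in\Z^3}\pi_{2t}(g)/\pi_t(g)=\infty$.
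\end{Thm}

Three features separate our setting from that of \cite{KKK,KK}.

(1) There is no product formula for $h_t$. One has to prove that long chains are superfluous. This is done in Lemma \ref{lem:remove}, which is the only use of (G3) in the proof of Theorem \ref{thm:sharp}.

(2) A displacement $v$ made before a jump $g$ affects the end point through $g^{-1}vg$, which may be much larger than $v$. Therefore very short waiting times matter. For instance, take $\R^3$ with the product \eqref{eq:heis}, the first two coordinate subgroups and $\alpha_1=\alpha_2=\alpha$. For large $R$ the term $K=1$ of $\Psi^N_1(R,0,0)$ is comparable to
\begin{equation}\label{eq:example}
R^{-1-\alpha}\int_0^{1/2}\min\big(1,R^{-1}s^{-1/\alpha}\big)\,ds .
\end{equation}
If $\alpha<1$, the main contribution comes from $s$ of order $R^{-\alpha}$.

(3) For this reason a single threshold between small and large jumps does not suffice. We cut the time interval repeatedly and give each piece its own threshold. One choice of thresholds proves Theorem \ref{thm:general}. A second choice, combined with Theorem \ref{thm:general}, proves Theorem \ref{thm:sharp}.

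We mention some further related work. Isotropic stable-like kernels are treated in \cite{CK}. For symmetric kernels supported in cones, the geometry of \cite{KM}, heat kernel bounds are obtained in \cite{Ka}. The result of \cite{KKK} is extended to other one-dimensional components in \cite{KW}. The robustness question is formulated for general stable processes in $\R^d$ in \cite{KKK}. Directional estimates of stable densities in $\R^d$ can be found in \cite{Wa}, and pointwise upper bounds for stable semigroups on homogeneous groups in \cite{GH}. Recent work on stable-like walks on groups concerns pseudo-Poincar\'e inequalities and the comparison of Dirichlet forms \cite{SZh1,SZh2}. For kinetic operators, where the non-commutativity comes from a drift, see \cite{HZ,AN}. Besides the chains of \cite{KM}, we use Meyer's decomposition \cite{Me,BGK}, the pseudo-Poincar\'e argument of \cite{SZ} and Nash's method for lower bounds \cite{Na}.

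{\bf Notation:} A finite measure or integrable function $\mu$ on $G$ is identified with the operator $\mu f(x)=\int f(xg)\mu(dg)$, so that products of operators correspond to convolutions. We write $S\leq T$ if $Sf\leq Tf$ almost everywhere for all $f\geq0$. Inequalities between kernels hold almost everywhere. Constants $c,C$ may change from line to line. They depend on the coefficients only through $\Lambda$. We put $\vartheta=\max_i1/\alpha_i$ and $b=\sum_i2/\alpha_i$. The mass of $\nu_\rho$ is $b/\rho$.

\section{Some auxiliary estimates}

Conditions (G1) and (G2) are in force until the proof of Corollary \ref{cor:robust}. The function $|\cdot|$ is finite, continuous, symmetric and subadditive, and its balls are relatively compact. These facts and the next lemma are verified in the appendix.

\begin{Lem}\label{lem:geo}
\begin{itemize}
\item[(i)] For $r\geq1$ one has $r^{1/2}|g|\leq|\delta_rg|\leq r^\vartheta|g|$. In particular $\delta_tB$ increases with $t$, and $B(r)\subset\delta_{r^2}B$ has measure at most $Cr^{2\gamma}$.
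\item[(ii)] There is $n_0$ such that every $g$ is a product of $n_0$ factors $e_i(\tau)$ with $|\tau|\leq C(1+|g|)^{2\vartheta}$.
\item[(iii)] Every $g$ is a product of at most $C(1+|g|)$ factors $e_i(\tau)$ with $|\tau|\leq1$, all partial products being in $B(|g|+C)$.
\end{itemize}
\end{Lem}

Cutting off and mollifying from the left shows that $C_c^\infty(G)$ is dense in $\cF$. Hence $\cE$ is regular, and it has a Hunt process $(Y_t,\P^x)$. Let $\cE^\rho$ be the part of \eqref{eq:form} with $|\tau|^{\alpha_i}\leq\rho$, and let $\widetilde Q^\rho_t$ be its semigroup.

By \cite{GHM}, a regular pure jump form with jumping kernel $j(x,dy)$ on a metric measure space is conservative if the balls are relatively compact, their volume grows polynomially, and $\sup_x\int(1\wedge d(x,y)^2)j(x,dy)<\infty$. With $d(x,y)=|x^{-1}y|$ this applies to $\cE$ and $\cE^\rho$.

Define
\begin{align*}
J_\rho f(x)&=\sum_i\int_{|\tau|^{\alpha_i}>\rho}f(xe_i(\tau))\,a_i(x,\tau)|\tau|^{-1-\alpha_i}d\tau,\\
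Q^\rho_tf(x)&=\E^x\big[f(Y_t);\ \text{no jump of size}>\rho\text{ in }(0,t]\big].
\end{align*}
Then $\Lambda^{-1}\nu_\rho\leq J_\rho\leq\Lambda\nu_\rho$. By Meyer's decomposition, $Q^\rho_t$ is the semigroup of $\cE^\rho$ with the bounded killing rate $J_\rho1$. Consequently
\begin{equation}\label{eq:meyer}
e^{-\Lambda bt/\rho}\,\widetilde Q^\rho_t\leq Q^\rho_t\leq\widetilde Q^\rho_t,\qquad
P_t=Q^\rho_t+\int_0^tQ^\rho_sJ_\rho P_{t-s}\,ds .
\end{equation}
The kernels are denoted by $q^\rho_t$ and $\widetilde q^{\,\rho}_t$.

The coefficients $a_i(x_0\delta_rx,r^{1/\alpha_i}\tau)$ again satisfy \eqref{eq:coeff}. The kernels belonging to them are $r^\gamma p_{rt}(x_0\delta_rx,x_0\delta_ry)$ and $r^\gamma q^{r\rho}_{rt}(x_0\delta_rx,x_0\delta_ry)$. Likewise $\Psi^N_t=t^{-\gamma}\Psi^N_1\circ\delta_{1/t}$. We refer to these identities as scaling and translation.

\subsection{Estimates near the diagonal}

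The methods of this subsection are standard. We give proofs because our jumping kernel is singular and its coefficients are only measurable. Put
\[
\Gamma f(x)=\sum_i\int_{-1}^1\big(f(xe_i(\tau))-f(x)\big)^2|\tau|^{-1-\alpha_i}d\tau .
\]

\begin{Lem}\label{lem:pp}
For $g\in G$, $L\in(0,\infty]$ and measurable $f\colon G\to\R$,
\[
\int_{B(L)}|f(xg)-f(x)|^2dx\leq C(1+|g|)^2\int_{B(L+|g|+C)}\Gamma f\,dx .
\]
\end{Lem}

\begin{proof}
Let $|\sigma|\leq1$. Insert the point $xe_i(\tau)$ between $x$ and $xe_i(\sigma)$, and average over the interval $\{|\tau|\leq1,\ |\tau-\sigma|\leq1\}$, whose length is at least $1$. This gives
\[
|f(xe_i(\sigma))-f(x)|^2\leq2\Gamma f(x)+2\Gamma f(xe_i(\sigma)).
\]
Now factor $g$ as in Lemma \ref{lem:geo} (iii), apply the Cauchy--Schwarz inequality and use the right invariance of $dx$.
\end{proof}

\begin{Prop}\label{prop:upper}
For $0<t\leq\rho$ one has
\[
p_t(x,y)\leq Ct^{-\gamma},\qquad q^\rho_t(x,y)\leq Ct^{-\gamma}\exp\big(-|\delta_{1/\rho}(x^{-1}y)|\big).
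\]
\end{Prop}

\begin{proof}
Average Lemma \ref{lem:pp} with $L=\infty$ over $g\in B$. Since $\|u_1f\|_2\leq C\|f\|_1$, we get $\|f\|_2^2\leq C\cE(f,f)+C\|f\|_1^2$. Applied to $f\circ\delta_r$, this reads $\|f\|_2^2\leq Cr\cE(f,f)+Cr^{-\gamma}\|f\|_1^2$. Optimizing in $r$ yields
\[
\|f\|_2^{2+2/\gamma}\leq C\cE(f,f)\|f\|_1^{2/\gamma}\leq C\big(\cE^1(f,f)+\|f\|_2^2\big)\|f\|_1^{2/\gamma}.
\]
By \cite[Theorem 2.1]{CKS}, the Nash inequality for $\cE$ implies $p_t\leq Ct^{-\gamma}$. By \cite[Theorem 3.25]{CKS}, the one for $\cE^1$ implies
\[
\widetilde q^{\,1}_t(x,y)\leq Ct^{-\gamma}\exp\big(-|\psi(x)-\psi(y)|+Ct(1+\Theta(\psi))\big)
\]
for $\psi\in\cF\cap C_c(G)$. Here $\Theta(\psi)=\sup_x\int(e^{|\psi(x)-\psi(y)|}-1)^2j(x,dy)$ and $j$ is the jumping kernel of $\cE^1$.

The functions $\psi(x)=(r-|x_0^{-1}x|)_+$ satisfy $|\psi(xe_i(\tau))-\psi(x)|\leq|\tau|$, so $\Theta(\psi)\leq C$. Letting $(x_0,r)$ run through a countable dense set we obtain
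\begin{equation}\label{eq:davies}
\widetilde q^{\,1}_t(x,y)\leq Ct^{-\gamma}e^{Ct}e^{-|x^{-1}y|}.
\end{equation}
The second assertion follows from \eqref{eq:meyer} and scaling.
\end{proof}

\begin{Prop}\label{prop:near}
For every $T\geq1$ there is $c=c(T)>0$ such that $Q^{t/T}_t\geq c\,u_t$ for all $t>0$.
\end{Prop}

\begin{proof}
Constants in this proof may depend on $T$. By scaling, translation and \eqref{eq:meyer}, it suffices to show $\widetilde q^{\,1}_T\geq c$ on $B(L)\times B(L)$, where $L=T^\vartheta+1$.

Let $\varphi$ be a bounded probability density on $B(L)$ and put $v_t=\widetilde Q^1_t\varphi$ for $t\in[T/4,T/2]$. Let $w(x)=e^{-|x|}$. Then $\int v_t=1$, and $v_t\leq C_1w$ by \eqref{eq:davies}. Hence there are $L',c_1>0$, independent of $t$ and $\varphi$, such that $A_t=\{x\in B(L'):v_t(x)\geq c_1\}$ has measure at least $c_1$. For $\eta\in(0,1)$ set
\[
f_t=\log\frac{C_1+1}{v_t+\eta}\geq0,\qquad F(t)=\int wf_t\,dx,\qquad I(t)=\int w\,\Gamma f_t\,dx .
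\]
The function $w/(v_t+\eta)$ lies in $\cF$, and $F'(t)=\cE^1\big(v_t,w/(v_t+\eta)\big)$.

For positive numbers $r,r',w,w'$ put $\theta=\log(r/r')$ and $\zeta=\frac12\log(w/w')$. If $|\zeta|\leq\frac12$, then
\[
(r-r')\Big(\frac wr-\frac{w'}{r'}\Big)=2\sqrt{ww'}\big(\cosh\zeta-\cosh(\theta-\zeta)\big)\leq\sqrt{ww'}\Big(3\zeta^2-\frac{\theta^2}2\Big).
\]
We use this for the values of $v_t+\eta$ and $w$ at $x$ and $xe_i(\tau)$, where $|\zeta|\leq|\tau|/2$. The result is $F'\leq C-cI$.

For $x\in A_t$ we have $f_t(x)\leq C$, and therefore
\[
F(t)=\int w(xg)f_t(xg)\,dg\leq C+C\int w(g)\,|f_t(xg)-f_t(x)|\,dg .
\]
Average over $A_t$ and apply Lemma \ref{lem:pp}. Since $w\geq ce^{-|g|}$ on $B(L'+|g|+C)$,
\[
F(t)\leq C+CI(t)^{1/2}\int(1+|g|)e^{-|g|/2}dg\leq C+CI(t)^{1/2}.
\]
Thus $F'\leq C-cF^2$ on $[T/4,T/2]$. This forces $F(T/2)\leq C$, whatever the value of $F(T/4)$. Letting $\eta\to0$ gives $\int w\log v_{T/2}\geq-C$.

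Let $\varphi'$ be a second density of the same kind and $v'_t=\widetilde Q^1_t\varphi'$. By symmetry and Jensen's inequality,
\[
\int\varphi'\,\widetilde Q^1_T\varphi\,dx\geq\int w\,v_{T/2}\,v'_{T/2}\,dx\geq c .
\]
As $\varphi$ and $\varphi'$ are arbitrary, the claim follows.
\end{proof}

\subsection{Chains of jumps}

We first show that all the chains in \eqref{eq:Psi} can be used at once, without counting any path twice.

\begin{Prop}\label{prop:lower}
For every $N\in\N$ there is $c=c(N)>0$ such that $P_t\geq c\,\Psi^N_t$ for all $t>0$.
\end{Prop}

\begin{proof}
For $\bt\in\Delta_K(t)$, let $\sigma_j$ and $\rho_j$ be the largest integer powers of $2$ not exceeding $s_{j-1}\vee s_j$ and $s_j/(2N+2)$, respectively. Call $\{t_1,\dots,t_K\}$, where $0\leq K\leq N$, a \emph{skeleton} of a path if
\begin{itemize}
\item for $1\leq j\leq K$, the path has a jump of size greater than $\sigma_j$ at time $t_j$, and
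\item for $0\leq j\leq K$, all its jumps in the gap $(t_j,t_{j+1})$ have size at most $\rho_j$.
\end{itemize}

A path has at most one skeleton. Indeed, let $S$ and $S'$ be skeletons, and suppose that $S$ meets a gap $I$ of $S'$ of length $s$. Then $S$ cuts $I$ into at most $N+1$ pieces. One of them has length at least $s/(N+1)$, and it has an end point in $S\cap I$. The jump at this point has size greater than $s/(2N+2)$, which is impossible inside a gap of $S'$. Hence $S\subset S'$, and by symmetry $S=S'$.

So for $f\geq0$ the value $P_tf(x)$ is at least the expectation of $f(Y_t)$ times the number of skeletons. Split $\Delta_K(t)$ into the countably many sets on which all $\rho_j$ and $\sigma_j$ are constant. On each of them apply the L\'evy system formula and the Markov property $K$ times. This gives
\[
P_t\geq\sum_{K=0}^N\int_{\Delta_K(t)}Q^{\rho_0}_{s_0}J_{\sigma_1}Q^{\rho_1}_{s_1}\cdots J_{\sigma_K}Q^{\rho_K}_{s_K}\,d\bt .
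\]
Finally, $J_{\sigma_j}\geq\Lambda^{-1}\nu_{s_{j-1}\vee s_j}$, and $Q^{\rho_j}_{s_j}\geq c\,u_{s_j}$ by Proposition \ref{prop:near} with $T=4N+4$.
\end{proof}

Next we check that boundedly many jumps reach every point. A step which is too short is replaced by a detour, as in the Krylov--Safonov type estimate of \cite{KM}.

\begin{Prop}\label{prop:poly}
There are $N_0\in\N$ and $\beta>0$, depending only on $G$, $(X_i)$ and $(\alpha_i)$, such that for all $t>0$ and $g\in G$
\[
\Psi^{N_0}_t(g)\geq c\,t^{-\gamma}\langle g\rangle_t^{-\beta}.
\]
\end{Prop}

\begin{proof}
By scaling let $t=1$. Put $R=1+|g|$. Factor $g$ by Lemma \ref{lem:geo} (ii), and replace each $e_i(\tau)$ by $e_i(-\sigma)e_i(\sigma+\tau)$ with $\sigma=|\tau|+2$. With $K=N_0=2n_0$ we obtain
\[
g=e_{i_1}(\tau_1)\cdots e_{i_K}(\tau_K),\qquad2\leq|\tau_j|\leq CR^{2\vartheta}.
\]
Fix a norm on $\fg$. Let $\eta\in(0,1)$, and consider $|\eta_j|\leq\eta$ and $v_j\in G$ with $\|\log v_j\|\leq\eta$. Moving the small factors to the right gives
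\[
v_0\,e_{i_1}(\tau_1+\eta_1)\,v_1\cdots v_{K-1}\,e_{i_K}(\tau_K+\eta_K)=g\,v .
\]
Here $v$ is a product of $2K$ conjugates of the elements $v_j$ and $e_{i_j}(\eta_j)$, and the conjugating elements are partial products of the $e_{i_j}(\tau_j)$. Since $\operatorname{Ad}(e_i(\tau))$ is a polynomial in $\tau$, the logarithm of each conjugate has norm at most $CR^{\beta'}\eta$ for some $\beta'>0$.

Choose $\eta=cR^{-\beta'}$ with $c$ small. Then $v^{-1}$ and all $v_j$ lie in $\delta_{1/(2K+2)}B$. In the $K$-th term of \eqref{eq:Psi}, keep only these jumps and displacements, and only waiting times $s_j\geq1/(2K+2)$. The jumps have size greater than $1$, so they are admissible. Moreover $u_{s_j}(v_j)\geq1$ and $u_{s_K}(v^{-1})\geq1$. Hence
\[
\Psi^{N_0}_1(g)\geq c\,\eta^{K(1+\dim G)}\prod_j|\tau_j|^{-3}\geq cR^{-\beta}.\qedhere
\]
\end{proof}

For $\kappa\geq1$ we abbreviate $Q^{(\kappa)}_s=Q^{\kappa s}_s$. Proposition \ref{prop:upper} and Lemma \ref{lem:geo} (i) give
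\begin{equation}\label{eq:tail}
q^{\kappa s}_s(x,y)\leq Cs^{-\gamma}\exp\big(-\kappa^{-\vartheta}\langle x^{-1}y\rangle_s\big).
\end{equation}
Since $e^{-r}\leq Cr^{-\beta}$, Proposition \ref{prop:poly} implies
\begin{equation}\label{eq:leaf}
Q^{(\kappa)}_s\leq C\kappa^{\vartheta\beta}\,\Psi^{N_0}_s\qquad\text{for all }s>0,\ \kappa\geq1 .
\end{equation}

We need a notation for chains whose jump times are not ordered. Let $\bt\in(0,t)^K$ have distinct entries $t_{j_1}<\dots<t_{j_K}$, and let $s_0,\dots,s_K$ be the lengths of the successive gaps which they leave in $(0,t)$. For a family of operators $A=(A_s)_{s>0}$ and operators $M_1,\dots,M_K$ we write
\[
[A\,|\,M_1,\dots,M_K]_\bt=A_{s_0}M_{j_1}A_{s_1}\cdots M_{j_K}A_{s_K}.
\]
In words, $M_j$ is inserted at time $t_j$.

\subsection{Removing a jump}

In this subsection (G3) is assumed, and $n=1+\sum_i\dim\fa_i$. Let $\mu_{i,\rho}$ be the image under $e_i$ of the measure with density
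\[
k_{i,\rho}(\tau)=\big(|\tau|\vee\rho^{1/\alpha_i}\big)^{-1-\alpha_i},
\]
and let $\mu_\rho=\sum_i\mu_{i,\rho}$. Then $\nu_\rho\leq\mu_\rho\leq\nu$, and $\mu_\rho$ decreases in $\rho$. Its mass is $b'/\rho$ with $b'=b+2m$. The next lemma is a version for measures of the exchange step in Carath\'eodory's theorem.

\begin{Lem}\label{lem:remove}
Let $\lambda_0,\dots,\lambda_n$ be finite measures on $G$ and let $\rho_1,\dots,\rho_n>0$. Put $\Pi=\lambda_0*\mu_{\rho_1}*\lambda_1*\cdots*\mu_{\rho_n}*\lambda_n$, and let $\Pi_j$ be the same convolution with the factor $\mu_{\rho_j}$ deleted. Then
\[
\Pi\leq C\sum_{j=1}^n\rho_j^{-1}\,\Pi_j ,
\]
where $C$ does not depend on the $\lambda_j$ and $\rho_j$.
\end{Lem}

\begin{proof}
Expand each $\mu_\rho$ as $\sum_i\mu_{i,\rho}$. In each of the resulting terms some index $i$ occurs at least $d+1$ times, where $d=\dim\fa_i$. Select $d+1$ such factors, call their densities $k_0,\dots,k_d$, and fix the variables of all other factors. As a function of the selected variables, the product equals
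\[
g_0\,e_i(\tau_0)\,g_1\cdots g_d\,e_i(\tau_d)\,g_{d+1}=\exp\Big(\sum_{l=0}^d\tau_lZ_l\Big)\,g_0\cdots g_{d+1},
\]
because the vectors $Z_l=\operatorname{Ad}(g_0\cdots g_l)X_i$ lie in $\fa_i$ and commute.

Each $k_l$ is even and non-increasing in $|\tau|$. Hence $k_l(\tau)=\int\mathbbm{1}_{\{|\tau|\leq r\}}\,\omega_l(dr)$ for a measure $\omega_l$ on $(0,\infty)$. Fix $r_0,\dots,r_d>0$. The $d+1$ vectors $r_lZ_l$ are linearly dependent. So $\sum_lc_lr_lZ_l=0$ with all $|c_l|\leq1$ and $c_j=1$ for some $j$. Consequently
\[
\sum_l\tau_lZ_l=\sum_{l\neq j}\Big(\tau_l-c_lr_l\frac{\tau_j}{r_j}\Big)Z_l .
\]
For fixed $\tau_j\in[-r_j,r_j]$ this is a translation of the other variables which maps $[-r_l,r_l]$ into $[-2r_l,2r_l]$. Therefore the image in $G$ of Lebesgue measure on $\prod_l[-r_l,r_l]$ is at most $2r_j$ times the image of Lebesgue measure on $\prod_{l\neq j}[-2r_l,2r_l]$, taken with $\tau_j=0$.

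Bound this by the sum over all $j$ and integrate with respect to $\omega_0\otimes\dots\otimes\omega_d$. The integral $\int2r\,\omega_j(dr)$ is the mass of the deleted factor. For the other factors,
\[
\int\mathbbm{1}_{\{|\tau|\leq2r\}}\,\omega_l(dr)=k_l(\tau/2)\leq8k_l(\tau).
\]
Integrating the fixed variables and summing over the terms of the expansion proves the lemma.
\end{proof}

The following estimate says that the expected number of large jumps stays bounded when the end point is prescribed.

\begin{Prop}\label{prop:moment}
For all $t>0$ one has $\displaystyle\int_0^tH_s\,\mu_t\,H_{t-s}\,ds\leq CH_t$.
\end{Prop}

\begin{proof}
Let $V=(V_s)$ be the symmetric convolution semigroup with L\'evy measure $\nu-\mu_t$. The generator of $H$ is that of $V$ plus the bounded operator $\mu_t-b'/t$. The perturbation series therefore gives
\[
H_t=e^{-b'}\sum_{K\geq0}W_K,\qquad W_K=\frac1{K!}\int_{(0,t)^K}[V\,|\,\mu_t,\dots,\mu_t]_\bt\,d\bt .
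\]
Insert the corresponding series for $H_s$ and $H_{t-s}$. A chain with $K$ jumps then appears $K$ times, so
\[
\int_0^tH_s\,\mu_t\,H_{t-s}\,ds=e^{-b'}\sum_{K\geq1}KW_K .
\]
For $K\geq n$ apply Lemma \ref{lem:remove} to the factors inserted at $t_1,\dots,t_n$. Once the factor at $t_j$ is deleted, the chain no longer depends on $t_j$, since $V$ is a semigroup. Integration in $t_j$ then cancels the factor $t^{-1}$. Hence $KW_K\leq CW_{K-1}$ for $K\geq n$, and $\sum KW_K\leq(n+C)\sum W_K$.
\end{proof}

\section{Heat kernel bounds}

This section contains the proof of Theorem \ref{thm:general}. Condition (G3) is not used.

For $\bt\in(0,t)^K$, let $\ell_j$ be the length of the component of $(0,t)\setminus\{t_1,\dots,t_{j-1}\}$ which contains $t_j$. There are $j$ components, so $\int_0^t\ell_j^{-1}dt_j=j$. Thus
\begin{equation}\label{eq:mass}
\int_{(0,t)^K}\frac{d\bt}{\ell_1\cdots\ell_K}=K!\,.
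\end{equation}
Given numbers $\kappa_1,\kappa_2,\ldots\geq1$ and a family $A=(A_s)$, we define $\cC^0_t(A)=A_t$ and
\[
\cC^K_t(A)=\int_{(0,t)^K}[A\,|\,\nu_{\kappa_1\ell_1},\dots,\nu_{\kappa_K\ell_K}]_\bt\,d\bt .
\]

\begin{Lem}\label{lem:cut}
For all $t>0$, $n\geq1$ and $K\geq0$ the following estimates hold, with constants independent of the $\kappa_j$:
\begin{itemize}
\item[(i)] $\displaystyle P_t\leq\sum_{j=0}^{n-1}\Lambda^j\,\cC^j_t\big(Q^{(\kappa_{j+1})}\big)+\Lambda^n\,\cC^n_t(P)$,
\item[(ii)] the kernel of $\cC^n_t(P)$ is at most $C(n)\,t^{-\gamma}(\kappa_1\cdots\kappa_n)^{-1}$,
\item[(iii)] $\cC^K_t(\Psi^{N_0})\leq C(K)\,\Psi^N_t$ whenever $N\geq K+(K+1)N_0$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) By \eqref{eq:meyer},
\[
0\leq P_s-Q^{(\kappa)}_s\leq\Lambda\int_0^sP_r\,\nu_{\kappa s}\,P_{s-r}\,dr .
\]
In the integrand of $\cC^j_t(P)$, replace the $j+1$ factors $P_s$ by $Q^{(\kappa_{j+1})}_s$ one at a time. The error made in a gap of length $s$ is bounded by inserting $\Lambda\nu_{\kappa_{j+1}s}$ at a new time $t_{j+1}$ in this gap, with $P$ in all gaps. For such a time $\ell_{j+1}=s$. Summing over the gaps gives
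\[
\cC^j_t(P)\leq\cC^j_t\big(Q^{(\kappa_{j+1})}\big)+\Lambda\,\cC^{j+1}_t(P),
\]
and (i) follows by induction.

(ii) One of the gaps has length $s\geq t/(n+1)$. For this factor we use $\|P_s\|_{L^1\to L^\infty}\leq Cs^{-\gamma}$. The other factors $P$ are contractions on $L^1$ and on $L^\infty$, and $\nu_\rho$ has norm $b/\rho$ on both spaces. Now apply \eqref{eq:mass}.

(iii) Insert \eqref{eq:Psi} into each of the $K+1$ gaps. This produces chains with at most $K+(K+1)N_0$ jumps. The two waiting times adjacent to $t_j$ in such a chain are at most $\ell_j\leq\kappa_j\ell_j$. So the chain is dominated by the corresponding integrand of \eqref{eq:Psi}. There are $K!\,(N_0+1)^{K+1}$ choices for the order of $t_1,\dots,t_K$ and the numbers of jumps in the gaps. Each choice contributes at most $\Psi^N_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The lower bound is Proposition \ref{prop:lower}. For the upper bound, choose $n$ so large that
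\[
\frac{\varepsilon}{\vartheta\beta}\sum_{j=1}^n\frac1j\geq\beta ,
\]
and put $N=n+nN_0$. Let $R\geq1$ and take $\kappa_j=R^{\varepsilon/(\vartheta\beta j)}$.

The operator $\cC^j_t(Q^{(\kappa_{j+1})})$ contains $j+1$ factors $Q^{(\kappa_{j+1})}$. By \eqref{eq:leaf} and Lemma \ref{lem:cut} (iii), for $j<n$,
\[
\cC^j_t\big(Q^{(\kappa_{j+1})}\big)\leq C\kappa_{j+1}^{\vartheta\beta(j+1)}\,\Psi^N_t=CR^\varepsilon\,\Psi^N_t .
\]
The choice of $n$ gives $\kappa_1\cdots\kappa_n\geq R^\beta$. Parts (i) and (ii) of Lemma \ref{lem:cut} now show
\[
p_t(x,y)\leq CR^\varepsilon\,\Psi^N_t(x^{-1}y)+Ct^{-\gamma}R^{-\beta},
\]
with $C$ independent of $R$. For $R=2,4,8,\dots$ we use this on the set where $R/2\leq\langle x^{-1}y\rangle_t<R$. There the last term is at most $C\Psi^{N_0}_t(x^{-1}y)\leq C\Psi^N_t(x^{-1}y)$ by Proposition \ref{prop:poly}.
\end{proof}

\section{Sharp bounds}

We now assume (G3) as well and prove Theorem \ref{thm:sharp}. Let $n=1+\sum_i\dim\fa_i$. From here on all $\kappa_j$ are equal to one number $\kappa\geq1$, and no constant $C$ depends on $\kappa$. The idea is that a chain of $n$ jumps gains a factor $\kappa^{-1}$, whereas by Theorem \ref{thm:general} the variable coefficients cost only a small power of $\kappa$.

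\begin{Lem}\label{lem:gain}
For all $t>0$:
\begin{itemize}
\item[(i)] $\cC^K_t(H)\leq CH_t$ for $K<n$, and $\cC^n_t(H)\leq C\kappa^{-1}H_t$,
\item[(ii)] $Q^{(\kappa)}_t\leq C(\varepsilon)\,\kappa^\varepsilon H_t$ for every $\varepsilon>0$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) Suppose that, for each $j\leq K$, either $M_j=\mu_{\ell_j}$ or $M_j=\ell_j^{-1}\mathrm{Id}$. We claim that
\begin{equation}\label{eq:collapse}
\int_{(0,t)^K}[H\,|\,M_1,\dots,M_K]_\bt\,d\bt\leq C^KK!\,H_t .
\end{equation}
Fix $t_1,\dots,t_{K-1}$ and let $t_K$ run through one of the $K$ gaps, of length $\ell$, say. None of the $M_j$ changes during this integration. Moreover $\int_0^\ell H_rM_KH_{\ell-r}\,dr\leq CH_\ell$, by Proposition \ref{prop:moment} or by the semigroup property. Induction on $K$ proves \eqref{eq:collapse}.

Since $\nu_{\kappa\ell}\leq\mu_{\kappa\ell}\leq\mu_\ell$, the first assertion follows. For $K=n$ we first apply Lemma \ref{lem:remove} with $\rho_j=\kappa\ell_j$. It replaces one of the factors by $C(\kappa\ell_j)^{-1}\mathrm{Id}$. Then \eqref{eq:collapse} gives the second assertion.

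(ii) Put $g=x^{-1}y$. Proposition \ref{prop:lower} applies in particular to $H$. If $\langle g\rangle_t\leq\kappa^{2\vartheta}$, then Theorem \ref{thm:general} with exponent $\varepsilon/(2\vartheta)$ gives
\[
q^{\kappa t}_t(x,y)\leq p_t(x,y)\leq C\kappa^\varepsilon\Psi^N_t(g)\leq C\kappa^\varepsilon h_t(g).
\]
Otherwise \eqref{eq:tail} and Proposition \ref{prop:poly} give
\[
q^{\kappa t}_t(x,y)\leq Ct^{-\gamma}\exp\big(-\langle g\rangle_t^{1/2}\big)\leq C\Psi^{N_0}_t(g)\leq Ch_t(g).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $N=n+nN_0$. In view of Proposition \ref{prop:lower}, it is enough to prove $H_t\leq C\Psi^N_t$ and $P_t\leq CH_t$.

{\bf Step 1:} Apply Lemma \ref{lem:cut} (i) with $a_i\equiv1$. By \eqref{eq:leaf}, Lemma \ref{lem:cut} (iii) and Lemma \ref{lem:gain} (i),
\[
H_t\leq C\kappa^{\vartheta\beta n}\,\Psi^N_t+C\kappa^{-1}H_t .
\]
Since $h_t$ is finite, the last term can be absorbed when $\kappa$ is large. Thus $H_t\leq C\Psi^N_t$.

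{\bf Step 2:} Let $\varepsilon=1/(2n^2)$. Lemma \ref{lem:cut} (i) and Lemma \ref{lem:gain} give
\begin{equation}\label{eq:step2}
P_t\leq C_1\kappa^{\varepsilon n}H_t+\Lambda^n\,\cC^n_t(P).
\end{equation}
Put $A=2C_1\kappa^{\varepsilon n}$. Write $P_s=P'_s+P''_s$, where $P'_s$ and $P''_s$ have the kernels
\[
p_s(x,y)\wedge Ah_s(x^{-1}y)\qquad\text{and}\qquad\big(p_s(x,y)-Ah_s(x^{-1}y)\big)_+ .
\]
Let $D=\sup_{s>0}\|P''_s\|_{L^\infty\to L^\infty}$. Then $D\leq1$, and we will show that $D=0$ for large $\kappa$.

Replacing the factors $P$ by $P'$ one at a time, we get $\cC^n_t(P)\leq\cC^n_t(P')+E_t$. Here $E_t$ is the sum of the $n+1$ operators obtained from $\cC^n_t(P)$ by putting $P''$ into one gap. By \eqref{eq:mass},
\begin{equation}\label{eq:E}
\|E_t\|_{L^\infty\to L^\infty}\leq(n+1)!\,(b/\kappa)^nD .
\end{equation}
On the other hand, Lemma \ref{lem:gain} (i) shows
\[
\Lambda^n\,\cC^n_t(P')\leq C_2A^{n+1}\kappa^{-1}H_t=C_2(2C_1)^n\kappa^{-1/2}A\,H_t .
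\]
Fix $\kappa$ so large that $C_2(2C_1)^n\kappa^{-1/2}\leq\frac12$ and $(n+1)!\,(\Lambda b/\kappa)^n\leq\frac12$. Then \eqref{eq:step2} becomes $P_t\leq AH_t+\Lambda^nE_t$, which means $P''_t\leq\Lambda^nE_t$. By \eqref{eq:E} we obtain $D\leq D/2$. Hence $D=0$, and $P_t\leq AH_t$ for all $t>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:robust}]
Let $\widehat\fg$ be the free Lie algebra on $m$ letters modulo all iterated brackets in which some letter is repeated. It is finite-dimensional, nilpotent, and graded by the degree in each letter. The brackets containing the $i$-th letter span an abelian ideal. So the simply connected group $\widehat G$ satisfies (G1)--(G3).

An iterated bracket in $\fg$ which contains $X_i$ twice vanishes, because $[\fa_i,\fa_i]=0$. Hence there is a surjective homomorphism $\Phi\colon\widehat G\to G$ which maps generators to generators. The coefficients $a_i(\Phi(x),\tau)$ satisfy \eqref{eq:coeff} on $\widehat G$. Theorem \ref{thm:sharp} gives $C^{-1}\widehat H_t\leq\widehat P_t\leq C\widehat H_t$.

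Let $\Phi_*\colon L^1(\widehat G)\to L^1(G)$ be integration over the fibres. We claim that $\Phi_*\widehat P_tf=P_t\Phi_*f$ for $0\leq f\in C_c(\widehat G)$. If all jumps of size at most $\rho$ are removed on both groups, the generators are bounded on $L^1$ and are intertwined by $\Phi_*$. So the identity holds in that case. As $\rho\to0$ the forms increase to the original ones, and the semigroups converge strongly in $L^2$ by the monotone convergence theorem for closed forms \cite{Si}. On $\widehat G$ all the semigroups preserve positivity and mass, so they also converge in $L^1$. This proves the claim.

The same identity holds for $H$, and $\Phi_*$ maps the non-negative functions of $C_c(\widehat G)$ onto those of $C_c(G)$. Therefore $C^{-1}H_t\leq P_t\leq CH_t$. We also see that $h_t$ exists and is comparable to $\Phi_*\widehat\Psi^N_t$.
\end{proof}

\section{The discrete Heisenberg group}

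Theorem \ref{thm:lattice} has an arithmetic cause. A product of two random integers has twice as many small prime divisors as a typical integer. Hence a large number $\xi\eta+k$ remembers the remainder $k$, and the two large jumps cannot absorb it.

For an integer matrix $M$ put $Z_M=\sum_{i,j}M_{ij}\xi_i\eta_j$, where the $\xi_i$ and $\eta_j$ are independent copies of $\xi$. Empty matrices count as zero matrices. Recall that $M$ is totally unimodular if all its minors belong to $\{0,\pm1\}$. For such $M$ and an entry $M_{ij}=\sigma\neq0$,
\begin{equation}\label{eq:pivot}
Z_M=\sigma\Big(\xi_i+\sigma\sum_{k\neq i}M_{kj}\xi_k\Big)\Big(\eta_j+\sigma\sum_{l\neq j}M_{il}\eta_l\Big)+Z_{M^{ij}},
\end{equation}
where $M^{ij}=(M_{kl}-\sigma M_{kj}M_{il})_{k\neq i,\,l\neq j}$. Up to sign, the minors of $M^{ij}$ are minors of $M$. So $M^{ij}$ is totally unimodular. Its rank is one less than that of $M$.

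\begin{Lem}\label{lem:rank}
Let $k\geq1$ and $\varepsilon>0$. Let $M_*$ be totally unimodular of rank $k$, and let $\mathcal M$ be a non-empty finite family of totally unimodular matrices of rank less than $k$. Then there is a finite set $E\subset\Z$ such that
\[
\P(Z_M\in E)<\varepsilon\,\P(Z_{M_*}\in E)\qquad\text{for all }M\in\mathcal M .
\]
\end{Lem}

\begin{proof}
For $k=1$ take $E=\{1\}$. Let $k\geq2$, and let $n\geq1$ bound the number of non-zero entries of the matrices in $\mathcal M$. Fix a non-zero entry of $M_*$, and let $M_*'$ be the matrix which it produces in \eqref{eq:pivot}. Let $\mathcal M'$ consist of a zero matrix and all $M^{ij}$ with $M\in\mathcal M$ and $M_{ij}\neq0$. The induction hypothesis provides a finite set $E'$ for $M'_*$, $\mathcal M'$ and $\varepsilon'=\varepsilon/(2n)^{1+\alpha}$.

For $r\geq2$ let $q$ be the product of the primes $p\leq r$, and put $\Sigma_r=\sum_{p\leq r}1/p$. Let $\omega_r(z)$ be the number of these primes which divide $z$. Define the $q$-periodic set
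\[
A_r=\{z\in\Z:\ \omega_r(z-z')>\tfrac32\Sigma_r\text{ for some }z'\in E'\}.
\]
Put $\phi_r(z)=\P(UV+z\in A_r)$, where $U$ and $V$ are independent and uniform modulo $q$.

For a fixed integer $z$ the events $\{p\mid UV+z\}$, $p\leq r$, are independent. Their probabilities are $(2p-1)/p^2$ if $p\mid z$, and $(p-1)/p^2$ otherwise. We argue as in Tur\'an's proof of the Hardy--Ramanujan theorem. Since $\Sigma_r\to\infty$, Chebyshev's inequality shows that $\omega_r(UV+z)/\Sigma_r$ tends in probability to $2$ if $z=0$, and to $1$ if $z\neq0$. Hence
\begin{equation}\label{eq:detect}
\lim_{r\to\infty}\phi_r(z)=\mathbbm{1}_{E'}(z)\qquad\text{for all }z\in\Z .
\end{equation}

Fix $r$. For residues $u,v$ modulo $q$ and $L_0\geq0$ we have, as $L\to\infty$,
\begin{equation}\label{eq:prodtail}
\P\big(|\xi\eta|>L,\ |\xi|\wedge|\eta|>L_0,\ \xi\equiv u,\ \eta\equiv v\big)\sim q^{-2}\chi(L),
\end{equation}
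where $\chi(L)=4\alpha^{-1}c_\alpha^2L^{-\alpha}\log L$. To see this, condition on $\xi$ and use
\[
\P(|\eta|>s,\ \eta\equiv v)\sim2c_\alpha(\alpha q)^{-1}s^{-\alpha}\qquad(s\to\infty).
\]
The sum over $\xi$ is then harmonic, and for each fixed $s_0$ the range $|\xi|>L/s_0$ contributes only $O(L^{-\alpha})$.

Let $E_L=\{z\in A_r:|z|>L\}$. If $M\in\mathcal M$ and $|Z_M|>L$, then $|\xi_i\eta_j|>L/n$ for some non-zero entry $M_{ij}$. We condition on the other variables, of which only the residues matter. Shifts and changes of sign preserve the law of $(U,V)$. So \eqref{eq:pivot} and \eqref{eq:prodtail} give
\[
\limsup_{L\to\infty}\frac{\P(Z_M\in E_L)}{\chi(L)}\leq n^\alpha\sum_{M_{ij}\neq0}\E\,\phi_r(Z_{M^{ij}}).
\]

Now let $(i,j)$ be the chosen entry of $M_*$. Given the other variables, there is $L_0$ such that $|\xi_i|\wedge|\eta_j|>L_0$ implies $|Z_{M_*}|\geq|\xi_i\eta_j|/2$. By \eqref{eq:prodtail} and Fatou's lemma,
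\[
\liminf_{L\to\infty}\frac{\P(Z_{M_*}\in E_L)}{\chi(L)}\geq2^{-\alpha}\,\E\,\phi_r(Z_{M_*'}).
\]

Put $a=\P(Z_{M'_*}\in E')>0$ and let $r\to\infty$. By \eqref{eq:detect}, the upper bound tends to a limit not exceeding $n^{1+\alpha}\varepsilon'a=2^{-1-\alpha}\varepsilon a$, and the lower bound tends to $2^{-\alpha}a$. So $E_L$ has the required property if first $r$ and then $L$ is chosen large. The inequalities are strict, so they also hold for a large finite subset of $E_L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Let $K$ be the number of steps up to time $t$, and let $z$ be the third coordinate at time $t$. Condition on the sequence of directions of the steps. By \eqref{eq:heis}, $z$ is then distributed as $Z_M$, where $M_{ij}=1$ if the $i$-th step in the first direction precedes the $j$-th step in the second direction, and $M_{ij}=0$ otherwise. The ones in each row are consecutive, so $M$ is totally unimodular.

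Fix $k\geq1$. Sequences of length less than $2k$ give a finite family $\mathcal M$ of matrices of rank less than $k$. The alternating sequence of length $2k$ which starts with the first direction gives a unitriangular matrix $M_*$ of rank $k$. Apply Lemma \ref{lem:rank} with $\varepsilon$ equal to the probability of this alternating sequence. We obtain a set $E$ with
\[
\P(z\in E,\ K<2k)<\P(z\in E,\ K\geq2k).
\]
Since $K$ is Poisson distributed with mean $t$,
\[
\pi_{2t}(\Z^2\times E)=e^{-t}\,\E\big[2^K;\,z\in E\big]\geq e^{-t}\,2^{2k-1}\,\pi_t(\Z^2\times E)>0 .
\]
Hence $\sup_g\pi_{2t}(g)/\pi_t(g)\geq e^{-t}2^{2k-1}$, and $k$ is arbitrary.
\end{proof}

\section*{Appendix}

Here we verify the geometric facts used in Section 2 and the estimate \eqref{eq:example}.

By (G1) and the Chow--Rashevskii theorem there is $n_0$ with the following property. For every $\sigma>0$, the set $U_\sigma$ of products of $n_0$ factors $e_i(\tau)$ with $|\tau|\leq\sigma$ is a neighborhood of the identity. The function $|\cdot|$ is symmetric and subadditive by definition, so it is finite and continuous. It dominates a multiple of a left-invariant Riemannian distance, so its balls are relatively compact.

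\begin{proof}[Proof of Lemma \ref{lem:geo}]
Part (i) follows from (G2), since $\frac12<1/\alpha_i\leq\vartheta$.

The algebra $\fg$ is spanned by brackets of the $X_i$, and $\delta_t$ multiplies each of them by a positive power of $t$. Hence $B\subset\delta_{r_0}U_1$ for some $r_0\geq1$. With $R=1+|g|$, part (i) gives $g\in\delta_{r_0R^2}U_1$. This is (ii).

For (iii), take a factorization of $g$ with $\sum|\tau_j|<|g|+\frac12$. Subdividing factors where necessary, cut it into at most $2|g|+2$ blocks with $\sum|\tau_j|\leq\frac12$. Each block represents an element of $B$. By (ii), this element is a product of boundedly many factors with $|\tau|\leq1$.
\end{proof}

To obtain \eqref{eq:example}, let $g=(R,0,0)$ and consider $u_{1-s}*\nu_{1-s}*u_s(g)$ for $s\leq\frac12$. For large $R$ only jumps $e_1(\tau)$ contribute. If $(x,y,z)^{-1}\in\delta_sB$ is the displacement after the jump, then the displacement before the jump is
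\[
g\,(x,y,z)\,e_1(-\tau)=(R+x-\tau,\ y,\ z+Ry).
\]
This element belongs to $\delta_{1-s}B$ only if $|\tau-R|\leq C$ and $|y|\leq C/R$. It does belong to $\delta_{1-s}B$ if $|\tau-R|$, $|x|$, $|z|$ and $R|y|$ are all at most a small constant $c$. The integration in $\tau$ gives the factor $R^{-1-\alpha}$, and the integration against $u_s$ gives $\min(1,R^{-1}s^{-1/\alpha})$, both up to constants. The range $s\geq\frac12$ is treated in the same way with the two displacements interchanged.

\end{document}
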